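\documentclass{article}
\usepackage{amsmath,amssymb}
\def\R{{\bf R}} \def\C{{\bf C}} \def\Z{{\bf Z}}
\def\D{{\cal D}} \def\F{{\cal F}} \def\I{{\cal I}}
\def\gen{\operatorname{gen}} \def\cl{\operatorname{cl}}
\def\ad{\operatorname{ad}} \def\Flux{\operatorname{Flux}}
\def\pf{\noindent{\bf Proof}.\quad}
\def\qed{\hfill$\Box$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{ex}[theo]{Example}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large The first homology of the diffeomorphism group\\ of a singular foliation and its applications}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf\small Abstract}

\medskip
Let $\F$ be a locally finitely generated singular foliation, or the Lie algebra of compactly supported sections of the Lie algebroid of a Lie groupoid. We prove that the first homology of the group which integrates $\F$ is $\F/[\F,\F]$ modulo periods. No condition is imposed on the singularities. We also prove that the leaf preserving diffeomorphism group of any singular foliation without point leaves is perfect, which answers a question of Rybicki in class $C^\infty$. As an application, the Jacobian algebra of an isolated critical point is realized as the first homology of a diffeomorphism group.

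\section{Introduction}

For a smooth manifold $M$, let $\D(M)$ be the group of time-one maps of compactly supported isotopies of $M$. Everything in this paper is of class $C^\infty$. Thurston \cite{Th} proved that the first homology $H_1(\D(M))$, that is, the abelianization of $\D(M)$, is zero. The same holds for the leaf preserving diffeomorphisms of a regular foliation (Rybicki \cite{R1}, Tsuboi \cite{Ts}), and for the automorphisms of a principal bundle with compact structure group over a base of positive dimension (Banyaga \cite{B}).

When the structure has singular points, the first homology need not vanish, and it has been computed one structure at a time. Fukui \cite{F} treated diffeomorphisms fixing a point, and Sergeraert \cite{Se} those infinitely tangent to the identity at the end of an interval. Abe and Fukui treated actions with codimension one orbits \cite{AF1}, and then finite group actions, orbifolds and compact Hausdorff foliations \cite{AF}. Schwarz \cite{Sc3} computed the abelianization of the Lie algebra of equivariant vector fields, and suggested that it should indicate the answer for the group. Behind these works lies a general question: is the first homology of such a group determined by that of its Lie algebra?

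We answer this affirmatively for all Lie algebras of vector fields which are locally finitely generated modules over a ring of smooth functions (Theorem \ref{main}). If $\D(\F)$ is the group of such a Lie algebra $\F$ and $\tilde\D(\F)$ is the group of homotopy classes of its isotopies, then
$$H_1(\tilde\D(\F))\cong\F/[\F,\F],\qquad H_1(\D(\F))\cong(\F/[\F,\F])/\Pi,$$
where $\Pi$ is the group of periods of loops. This covers the singular foliations of Androulidakis and Skandalis \cite{AS}, the bisection groups of Hausdorff Lie groupoids, and the equivariant groups of \cite{AF}. The argument of \cite{AF} rests on Sternberg's linearization, and so needs a contraction at each isolated singular point. In our setting there may be no contraction and no normal form, and the singular set can be any closed set.

For singular foliations, perfectness was open even in the absence of point leaves. Rybicki \cite[Remark 2.12]{R2} records this problem for foliations in the sense of Stefan \cite{St}, which need not be finitely generated. We solve it in that generality (Theorem \ref{stefan}).

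The analytic input is a factorization into three commutators with a H\"older estimate (Proposition \ref{local}). Its proof uses Mather's conjugacy to a translation \cite{M2}, here with translation lengths tending rapidly to zero. It also uses the infinite repetition trick \cite{M1}, in the form for rapidly convergent sequences found in Avila \cite{Av}. The closest earlier local results are those of Haller, Rybicki and Teichmann \cite{HRT} and of Eynard-Bontemps and Militon \cite{EM}, which concern the full diffeomorphism group. We use neither Herman's theorem nor any known perfectness theorem. The separation of a formal part from a flat part goes back to \cite{Se} and \cite{F}, and at one point we use a formula of Meisters \cite{Me}.

In \S2 we state the two theorems and work out an example. The local factorization and Theorem \ref{stefan} are proved in \S3, and Theorem \ref{main} in \S4. We apply them to singular foliations and Lie groupoids in \S5, and to the orbits of a vector field in \S6. In \S7 we return to finite groups, where the periods require a correction to \cite[Theorem 2.1 (2)]{AF}.

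\section{The first homology of $\D(\F)$ and an example}

Fix a manifold $P$ and a smooth map $\pi:P\to\R^d$, $d\ge1$. We regard elements of $C=C^\infty(\R^d)$ as functions on $P$ through $\pi$. In the basic case $\pi$ is a proper embedding and $C$ acts as $C^\infty(P)$.

Let $\F$ be a Lie algebra of vector fields on $P$ which is a $C$-module. A {\it family} in $\F$ is a finite sum $\sum f_i(\lambda,\cdot)X_i$, where $X_i\in\F$, the parameter $\lambda$ runs over a cube, and $f_i(\lambda,x)$ is smooth. A {\it path} is a family with one parameter $t\in[0,1]$.

\begin{defi}
We say that $\F$ is of finite type if the following hold.

$(a)$ Each $X\in\F$ is $\pi$-related to a vector field on $\R^d$, and vanishes outside the preimage of a compact set.

$(b)$ Each finite subset of $\F$ lies in a Lie subalgebra which is a finitely generated $C$-submodule.

$(c)$ Each path $X_t$ has a flow $\varphi^X_t$ defined for all $t\in[0,1]$.
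\end{defi}

Condition $(c)$ is automatic when $\pi$ is proper. The flows of paths form a group $\I(\F)$ under pointwise composition (Lemma \ref{calc}). Let $\D(\F)$ be the group of their time-one maps. Let $\tilde\D(\F)$ be the quotient of $\I(\F)$ by the equivalence relation generated by two-parameter families $X^u_t$ whose time-one map is independent of $u$. We put $H_1(\F)=\F/[\F,\F]$, where $[\F,\F]$ is the linear span of the brackets, without closure. Define
$$\Flux(\varphi^X)=\int_0^1X_t\,dt\ \in H_1(\F),\qquad
\Pi=\{\Flux(\varphi)\mid\varphi\in\I(\F),\ \varphi_1={\rm id}\}.$$
Our main result is the following.

\begin{theo}\label{main}
Let $\F$ be of finite type.

$(1)$ $\Flux$ induces an isomorphism $H_1(\tilde\D(\F))\cong H_1(\F)$.

$(2)$ $X\mapsto\exp X$ induces an isomorphism $H_1(\F)/\Pi\cong H_1(\D(\F))$.
\end{theo}

For $U,V\in\F$ and $f\in C$, put
\begin{equation}\label{sigma}
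\sigma_f(U,V)=U(f)V+V(f)U=[U,fV]-[fU,V].
\end{equation}
By $(a)$, the function $U(f)$ comes from $C$. The expression $\sigma_f(U,V)$ is symmetric and $C$-bilinear in $U,V$. Its values, for all $f$, therefore span a submodule $S\subset[\F,\F]$. For $h\in C$ we have
\begin{equation}\label{square}
hU(f)^2V=\sigma_f(U,hU(f)V)-\tfrac12\sigma_f(U,hV(f)U)\in S.
\end{equation}
Call $x\in\pi(P)$ a {\it fixed point} if all the functions $U(f)$ vanish at $x$.

\begin{cor}\label{nofix}
Let $\F$ be of finite type and let $\pi(P)$ be closed. Every $V\in\F$ which vanishes over a neighborhood of the fixed points lies in $[\F,\F]$. If there is no fixed point, then $\D(\F)$ and $\tilde\D(\F)$ are perfect.
\end{cor}

\pf $V$ is supported over a compact subset of $\pi(P)$ without fixed points. On that set $1=h\sum U_a(f_a)^2$ for suitable $h,U_a,f_a$. Apply (\ref{square}) and Theorem \ref{main}. \qed

In contrast with \cite{AF}, the linear parts at the fixed points do not determine the first homology.

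\begin{ex}
Let $SO(3)$ act diagonally on $E=(\R^3)^k$, $k\ge2$, and let $\F$ be generated over $C_c^\infty(E)$ by the rotation fields $X_1,X_2,X_3$. The linear parts at $0$ form the simple algebra $\mathfrak{so}(3)$, but $H_1(\D(\F))\cong\R^k$.
\end{ex}

\pf Let $x_1,x_2,x_3$ be the coordinates on any factor. Computing $\sigma_{x_j}(X_a,X_b)$ shows that $S$ contains all compactly supported multiples of $x_aX_b$ and $x_aX_a-x_bX_b$ for $a\ne b$. Hence $S\supset\mathfrak m^2\F$, where $\mathfrak m$ is the ideal of the origin.

Since $k\ge2$, there is no nontrivial relation among the $X_a$ with linear coefficients. So taking $2$-jets identifies $\F/\mathfrak m^2\F$ with $\mathfrak{so}(3)\ltimes(E^*\otimes\mathfrak{so}(3))$. Its abelianization is the space of coinvariants of $E^*\otimes\mathfrak{so}(3)$, which is $\R^k$. The projection to $\R^k$ integrates to a homomorphism on the group $SO(3)\ltimes(E^*\otimes\mathfrak{so}(3))$ of $2$-jets, so $\Pi=0$. \qed

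The second theorem needs no finiteness assumption. A foliation in the sense of Stefan is a partition of $M$ into connected weakly embedded submanifolds, the leaves. Each point of a $k$-dimensional leaf has a chart $\R^k\times\R^{n-k}$ in which every $\R^k\times\{y\}$ lies in a leaf. An isotopy is {\it leaf preserving} if it keeps every point in its own leaf.

\begin{theo}\label{stefan}
For a Stefan foliation without leaves of dimension $0$, the group of time-one maps of compactly supported leaf preserving isotopies is perfect.
\end{theo}

\section{Proof of Theorem \ref{stefan}}

Write $\R^n=\R\times\R^{n-1}$ with coordinates $(s,y)$. We fix any partition of $\R^n$ into {\it leaves}, each a union of horizontal lines $\R\times\{y\}$. For an isotopy $f=(f_t)$, with $f_0={\rm id}$, let $\|f\|_k$ be the $C^k$ norm of $(t,x)\mapsto f_t(x)-x$ on $[0,1]\times\R^n$. Products are taken pointwise in $t$, and $[f,g]=fgf^{-1}g^{-1}$.

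\begin{prop}\label{local}
For each compact $Q\subset\R^n$ there are $\varepsilon>0$, constants $C_k$ and a closed ball $Q'\supset Q$ centered at $0$ with the following property. Let $f$ be a leaf preserving isotopy supported in $Q$ with $\|f\|_7\le\varepsilon$. Then there are leaf preserving isotopies $g^1,\dots,g^6$ supported in $Q'$ such that
$$f_1=[g^1_1,g^2_1][g^3_1,g^4_1][g^5_1,g^6_1],\qquad
\|g^i\|_k\le C_k\|f\|_{6k+1}^{1/3}\quad(k\ge1).$$
\end{prop}

We use the standard interpolation and composition inequalities for $C^k$ norms (\cite[Appendix A]{H1}). If $\|f\|_1$ and $\|g\|_1$ are small, then
$$\|f^{-1}\|_k\le C_k\|f\|_k,\qquad
\|fg\|_k\le(1+C_k\|f\|_1)\|g\|_k+C_k\|f\|_k .$$
By induction, if $\sum\|f^i\|_1$ is less than a small constant, then
\begin{equation}\label{prod}
\|f^1\cdots f^N\|_k\le C_k\textstyle\sum_i\|f^i\|_k,
\end{equation}
with $C_k$ independent of $N$. For a fixed function $\theta$ with values in $[0,1]$ and bounded derivatives, put $f^\theta_t(x)=f_{t\theta(x)}(x)$. Then $\|f^\theta\|_k\le C_k\|f\|_k$. If $f$ is leaf preserving and $\|f\|_1$ is small, $f^\theta$ is a leaf preserving isotopy.

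After an affine change of $s$ we have $Q\subset[0,1]\times B$ for a closed ball $B$. Choose a function $\xi(s)\ge0$ supported in $[-4,6]$ and equal to $1$ on $[-3,5]$. Choose a compactly supported $\kappa(y)$ equal to $1$ on $B$. Put $a_h=\exp(h\kappa\xi\partial_s)$. In products, a single diffeomorphism is regarded as constant in $t$.

\begin{lem}\label{step}
There is $c>0$ with the following property. Let $0<h\le1/8$, and let $f$ be a leaf preserving isotopy supported in $[0,1]\times B$ with $\|f\|_1\le ch$. Then $f=f'[w,a_h]$, where $f'$ and $w$ are leaf preserving isotopies supported in $[0,1]\times B$ and $[-7,7]\times B$ respectively, and
$$\|w\|_k\le C_kh^{-1}\|f\|_k,\qquad
\|f'\|_k\le C_l\,h^{l-k-1}\|f\|_l\quad(1\le k\le l).$$
\end{lem}

\pf Let $T(s,y)=(s+h,y)$ and $f^{\langle j\rangle}=T^jfT^{-j}$. Following Mather, put
$$u=f^{\langle0\rangle}f^{\langle1\rangle}f^{\langle2\rangle}\cdots,\qquad
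\Gamma=\cdots f^{\langle-1\rangle}f^{\langle0\rangle}f^{\langle1\rangle}\cdots.$$
On a slab $s_0\le s\le s_0+1$ only the factors with $s_0-2\le jh\le s_0+1$ matter, since together they move points by at most $4c$. So (\ref{prod}) gives
$$\|u\|_k,\ \|\Gamma\|_k\le C_kh^{-1}\|f\|_k.$$
We take $c$ so small that all the isotopies constructed below are $C^1$-small and move points by less than $1/20$. We have $f=[u,T]$ and $\Gamma T=T\Gamma$. Moreover $u={\rm id}$ for $s\le0$, and $u=\Gamma$ for $s\ge2$.

Put $\bar\Gamma(s,y)=\Gamma(0,y)+(s,0)$. This is a leaf preserving isotopy which commutes with all horizontal translations. The difference $\Gamma-\bar\Gamma$ is $h$-periodic in $s$ and vanishes at $s=0$. Each $s$-derivative of each of its components has a zero in every period, so $|\Gamma-\bar\Gamma|\le Ch^l\|\Gamma\|_l$. Thus $K=\Gamma^{-1}\bar\Gamma$ commutes with $T$, and
$$\|K\|_0\le C_lh^{l-1}\|f\|_l,\qquad\|K\|_l\le C_lh^{-1}\|f\|_l.$$
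Choose $\theta(s)$ equal to $0$ for $s\le1/3$ and to $1$ for $s\ge1/2$. Put
$$v=uK^\theta\bar\Gamma^{-1},\qquad f'=u[T,K^\theta]u^{-1}.$$
Then $[v,T]=u[K^\theta,T]u^{-1}[u,T]$, so $f=f'[v,T]$.

The isotopies $K^\theta$ and $TK^\theta T^{-1}$ agree for $s\notin[1/3,1/2+h]$. Hence $f'$ is supported in $[0,1]\times B$. It satisfies the two bounds just obtained for $K$, and interpolation between them gives the asserted bound for $\|f'\|_k$.

We have $v={\rm id}$ for $s\ge3$ and $v=\bar\Gamma^{-1}$ for $s\le-1$. It remains to cut off $v$ on the left. Write $\bar\Gamma_t^{-1}(s,y)=(s+b_t(y),g_t(y))$, and let $\phi^\tau$ be the flow of $\xi\partial_s$ on $\R$. Define
$$w_t(s,y)=\begin{cases}v_t(s,y)&(s\ge-2),\\
\big(\phi^{b_t(y)}(s),\ g_{t\theta(s+6)}(y)\big)&(s\le-1).\end{cases}$$
The formulas agree on the overlap. They define a leaf preserving isotopy with the asserted support and bound.

We check that $wa_h=[v,T]a_hw$, recalling that $[v,T]$ is supported in $[0,1]\times B$. This is trivial if $y\notin B$ or $s\ge4$. For $y\in B$ and $-3/2\le s\le4$ it reads $vT=[v,T]Tv$. For $y\in B$ and $s\le-3/2$ it says that $w$ commutes with $a_h$. This holds because $\phi^h$ commutes with each $\phi^\tau$ and preserves the function $\theta(s+6)$. Hence $[w,a_h]=[v,T]$. \qed

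\noindent{\bf Proof of Proposition \ref{local}.}\quad
We may assume $f\neq{\rm id}$. Put $h=\|f\|_7^{1/3}$ and $h_j=h^{2^j}$. Starting from $f^{(0)}=f$, apply Lemma \ref{step} repeatedly:
$$f^{(j)}=f^{(j+1)}[w_j,a_{h_j}].$$
As long as the lemma applies, its case $k=l$ gives $\|f^{(j)}\|_l\le C_l^jh_j^{-1}\|f\|_l$, because $h_0\cdots h_{j-1}\ge h_j$. Its case $l=k+6$ then gives, with new constants,
$$\|f^{(j+1)}\|_k\le C_k^{j+1}h_j^4\|f\|_{k+6}=C_k^{j+1}h_{j+1}^2\|f\|_{k+6}.$$
For small $\varepsilon$, the case $k=1$ shows that $\|f^{(j+1)}\|_1\le ch_{j+1}$. So the process continues forever, and $\|w_j\|_k\le C_k^{j+1}h_j\|f\|_{k+6}$ for $j\ge1$.

Let $B'$ be a ball containing the support of $\kappa$. Let $\zeta$ be a compactly supported horizontal vector field equal to $(20-s)\partial_s$ on $[-8,21]\times B'$, and put $\Lambda=\exp\zeta$. The sets $\Lambda^j([-7,7]\times B')$, $j\ge0$, are disjoint. For $g$ supported in $[-7,7]\times B'$, the conjugate $g^{[j]}=\Lambda^jg\Lambda^{-j}$ satisfies $\|g^{[j]}\|_k\le C_ke^{jk}\|g\|_k$. Since $h_j$ decays doubly exponentially, the disjointly supported products
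$$U=\prod_{j\ge0}(f^{(j)})^{[j]},\qquad W=\prod_{j\ge0}w_j^{[j+1]},\qquad A=\prod_{j\ge0}a_{h_j}^{[j+1]}$$
converge in $C^\infty$. They are leaf preserving, and
$$\|U\|_k,\ \|W\|_k\le C_kh^{-1}\|f\|_{k+6}.$$
The map $A$ is the exponential of a horizontal field of $C^k$ norm at most $C_kh$. In particular all three are $C^1$-small, hence invertible. Comparing the two sides on each of the disjoint sets gives $U^{-1}\Lambda U\Lambda^{-1}=f^{-1}[W,A]$. Therefore
$$f=[W,A]\,[\Lambda,V],\qquad V=U^{-1}.$$

The factor $\Lambda$ is not small, so we split the last commutator. Put $N=\lceil1/h\rceil$, $\lambda=\exp(\zeta/N)$, $V_j=\lambda^jV\lambda^{-j}$ and $E=V_1\cdots V_{N-1}$. Then
$$[\Lambda,V]=V_NV_0^{-1}=[V_N,E]\,[\lambda,V_0E].$$
For $0\le j\le N$ we have $\|V_j\|_k\le C_k\|V\|_k$, and $\sum\|V_j\|_1\le Ch$. By (\ref{prod}), the six entries $W,A,V_N,E,\lambda,V_0E$ have norms at most $C_k(h+h^{-2}\|f\|_{k+6})$. Here $A$ and $\lambda$ are replaced by the flows of which they are the time-one maps. All supports lie in a fixed compact set. Finally,
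$$\|f\|_{k+6}\le C_k\|f\|_7^{5/6}\|f\|_{6k+1}^{1/6},$$
which yields the required bound. \qed

\noindent{\bf Proof of Theorem \ref{stefan}.}\quad
Cover the support of a given isotopy $f$ by finitely many charts $\R^n$ in which horizontal lines lie in leaves. Take a subordinate partition of unity $\theta_1,\dots,\theta_L$ on this support, with compact supports, and put $\Theta_l=\theta_1+\dots+\theta_l$. After subdividing the time interval we may assume that $f$ is as $C^7$-small as we wish. Then $f$ is the product of the small leaf preserving isotopies $(f^{\Theta_{l-1}})^{-1}f^{\Theta_l}$. The $l$-th one is supported in the support of $\theta_l$, so Proposition \ref{local} applies to it. \qed

\section{Proof of Theorem \ref{main}}

For a path $X$, let $\cl(X)\in H_1(\D(\F))$ be the class of $\varphi^X_1$. Elements of $\F$ are regarded as constant paths. The main task is to show that $\cl$ vanishes on paths in $[\F,\F]$.

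By $(b)$ we may assume, until the end of the fourth step, that $\F$ is generated as a module by $X_1,\dots,X_m$. Choose compactly supported functions $c_{ij}^k$ and compactly supported fields $Y_i$ on $\R^d$ such that
$$[X_i,X_j]=\textstyle\sum_kc_{ij}^kX_k,\qquad X_i\text{ is $\pi$-related to }Y_i.$$
We write $v\cdot X=\sum v_iX_i$. Coefficients can always be taken with compact support; they need not be unique.

Let $\rho=(\rho_a)$ list all components of all the $Y_i$. Let $I\subset C$ be the ideal they generate, and put $r=\max_i|Y_i|$ and $\F_k=I^k\F$. We use the following terms.
\begin{itemize}
\item A family in $\F_k$ is a sum $\sum_{|\alpha|=k}\rho^\alpha V_\alpha$ with families $V_\alpha$ in $\F$.
\item A family in $[\F_k,\F_l]$ is a finite sum of brackets of a family in $\F_k$ with one in $\F_l$.
\item A smooth function of $x$ and parameters is {\it flat} if each of its partial derivatives is $O(r(x)^N)$ for every $N$. A family is flat if it can be written with flat coefficients.
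\end{itemize}
The generator $\gen\varphi=\dot\varphi_t\circ\varphi_t^{-1}$ of an isotopy satisfies $\gen(\varphi\psi)=\gen\varphi+\varphi_*\gen\psi$. Thus
\begin{equation}\label{sum}
\varphi^{X+X'}=\varphi^X\circ\varphi^{X''},\qquad X''=(\varphi^X)^{-1}_*X'.
\end{equation}
The flows below may depend on further parameters.

\begin{lem}\label{calc}
$(1)$ Push-forward by the flow of a path, or by its inverse, preserves families in $\F_k$ and flat families. Families in $[\F_k,\F_l]$ are families in $\F_{k+l}$.

$(2)$ For each $k$ there are finitely many $Z_i\in\F_k$ such that every family in $[\F_k,\F_l]$ has the form $\sum[Z_i,V_i]$ with families $V_i$ in $\F_l$. Hence families in $[\F_k,\F_l]$ are preserved by integration over a parameter.

$(3)$ If $\varphi$ is the flow of a path in $\F_k$ and $V$ is a family in $\F_l$, then $\varphi_*V-V$ is a family in $[\F_k,\F_l]$. These flows form a group $\I_k$, normalized by $\I(\F)$ and by $\D(\F)$.
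\end{lem}

\pf (1) We argue as in the usual proof that flows preserve a singular foliation (cf.\ \cite{AS}). Let $X_t=f\cdot X$, and let $\psi_t$ be the flow of $Y_t=\sum f_iY_i$. There is a smooth matrix $M_t$ with $[X_t,v\cdot X]=(Y_tv+M_tv)\cdot X$. Solving $\partial_tv+Y_tv+M_tv=0$ along $\psi_t$ gives
\begin{equation}\label{transport}
(\varphi^X_t)_*(v\cdot X)=((B_tv)\circ\psi_t^{-1})\cdot X
\end{equation}
with a smooth invertible matrix $B_t$. Each $Y_t(\rho_a)$ is a combination of the $\rho_b$ with smooth coefficients. Hence $\rho\circ\psi_t$ solves a linear differential equation, and
\begin{equation}\label{rho}
\rho\circ\psi_t=R_t\rho
\end{equation}
with a smooth invertible matrix $R_t$. In particular $r\circ\psi_t$ is comparable to $r$. This proves the first assertion. The second follows from $Y_i(I^l)\subset I^l$.

(2) Let $U$ be one of the generators $\rho^\alpha X_i$ of $\F_k$. By (\ref{sigma}) and the chain rule,
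$$[fU,V]=[U,fV]-\sum_j\big([U,x_j(\partial_jf)V]-[x_jU,(\partial_jf)V]\big).$$
Take all the $U$ and $x_jU$ as the $Z_i$.

(3) Use $\varphi_{t*}V-V=-\int_0^t[X_\tau,\varphi_{\tau*}V]\,d\tau$ together with (1) and (2). The last assertion follows from the product rule, which gives
$$\gen(\psi\varphi\psi^{-1})=\psi_*\big(\gen\varphi+(1-\varphi_*)\psi_*^{-1}\gen\psi\big).$$
\qed

Let $X^u_t$ be a family in $\F_k$, with flows $\varphi^u_t$, and put $g_u=\varphi_1^u$. The variation formula and Lemma \ref{calc} give
\begin{equation}\label{var}
\partial_ug_u\circ g_u^{-1}=\int_0^1\big(\varphi^u_1(\varphi^u_t)^{-1}\big)_*\partial_uX^u_t\,dt
=\partial_u\int_0^1X^u_t\,dt+W_u,
\end{equation}
where $W$ is a path in $[\F_k,\F_k]$. Lemma \ref{calc} (3) shows that $\Flux$ is a homomorphism, and (\ref{var}) shows that it descends to $\tilde\D(\F)$.

\begin{lem}\label{linear}
Suppose that $\cl$ vanishes on all paths in $[\F_k,\F_k]$. Then $\cl(X)=\cl(\int_0^1X_t\,dt)$ for every path $X$ in $\F_k$, and $\cl$ is additive on $\F_k$.
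\end{lem}

\pf Apply (\ref{var}) to the linear interpolation between $X$ and its integral. For additivity take $X_t=\beta_1(t)U+\beta_2(t)V$, where the $\beta_i$ are bump functions of integral $1$ supported in disjoint intervals. \qed

We also need the generator of a product of commutators. Given $Z_i\in\F$ and paths $\beta_i$, put
$$a_i=\exp Z_i,\qquad b_i=(\varphi^{-\beta_i})^{-1},\qquad J_i=\int_0^1(\exp\tau Z_i)_*\,d\tau.$$
Then $\gen[b_i,a_i]=b_{i*}(\beta_i-a_{i*}\beta_i)=b_{i*}[Z_i,J_i\beta_i]$. So the isotopy $\prod_i[b_i,a_i]$ has generator
\begin{equation}\label{D}
D(\beta)=\sum_iq_{i*}[Z_i,J_i\beta_i],\qquad q_i=[b_1,a_1]\cdots[b_{i-1},a_{i-1}]\,b_i,
\end{equation}
and $\cl(D(\beta))=0$.

Finally, $\cl(X)$ is the sum of the classes of the paths $\delta X_{t_0+\delta t}$ obtained by subdividing $[0,1]$. We use this to make coefficients small.

\bigskip\noindent{\it First step. $\cl$ vanishes on flat paths.}

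\smallskip
We begin with flow boxes of size proportional to $r$. Let $Q\subset\R^d$ be the closed ball of radius $3$ about $0$. Let $R_0$ be the radius of the ball $Q'$ in Proposition \ref{local}, for the partition into horizontal lines. Put $R=3R_0+4$.

Let $r_0=r(x_0)>0$, and choose $i_0$ with $|Y_{i_0}(x_0)|=r_0$. The fields $X_i'=X_i+2X_{i_0}$ generate $\F$. If $Y'$ is one of the corresponding fields $Y_i'$, then $v=Y'(x_0)/r_0$ has length between $1$ and $3$. For an isometry $O:\R^{d-1}\to v^\perp$ and a small $\eta>0$, put
$$\Psi(s,y)=\exp(\eta sY')(x_0+\eta r_0Oy).$$
In the coordinate $z=(x-x_0)/(\eta r_0)$, the field $\eta Y'$ becomes $Y'(x_0+\eta r_0z)/r_0$. On bounded sets this is $v+O(\eta)$ in $C^1$, with uniformly bounded higher derivatives. Hence, for a small $\eta$ independent of $x_0$:
\begin{itemize}
\item $\Psi$ embeds a neighborhood of $Q'$ into the ball $B(x_0,R\eta r_0)$;
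\item $\Psi(Q)$ contains the closed ball of radius $2\eta r_0$ about $x_0$;
\item each derivative of $\Psi^{\pm1}$ is bounded by a constant times a power of $1/r_0$.
\end{itemize}

The function $r$ is Lipschitz. For small $\eta$, the Whitney construction (cf.\ \cite[\S1.4]{H2}) covers $\{r>0\}$ by balls $B_\nu=B(x_\nu,\eta r_\nu)$, $r_\nu=r(x_\nu)$. It gives a subordinate partition of unity with $|\partial^\alpha\theta_\nu|\le C_\alpha r_\nu^{-|\alpha|}$. We have $r_\nu/2\le r\le2r_\nu$ on the enlarged ball $RB_\nu$. The indices fall into finitely many classes, in each of which the $RB_\nu$ are disjoint. We refine the classes so that $i_0$ is constant on each. Since $r$ has compact support, only finitely many $r_\nu$ exceed any given positive number.

Let $X=f\cdot X$ be a flat path. We reduce it twice.

First, write $X=\sum_l\theta^lX$, where $\theta^l$ is the sum of the $\theta_\nu$ in the $l$-th class. Each summand is flat. If $\sup|f|$ is small, the flows on $\R^d$ of the partial sums, and their inverses, move each $x$ by at most $\eta r(x)/4$. By (\ref{sum}) and (\ref{transport}), we may therefore assume that $f$ vanishes outside $G=\bigcup2B_\nu$, the union being over a single class. We rewrite the path as $f\cdot X'$, using the generators of this class.

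Secondly, put
$$\Phi(\tau,p)=\exp(\tau_1X_1')\cdots\exp(\tau_mX_m')(p),$$
and define $\bar\Phi(\tau,x)$ in the same way from the $Y_i'$. By (\ref{transport}),
$$\partial_{\tau_i}\Phi=\textstyle\sum_jN_{ji}(\tau,\pi\Phi)\,X_j'(\Phi)$$
for a smooth matrix $N$ with $N(0,\cdot)=1$. If $f$ is $C^1$-small, the equation
$$\partial_t\tau=N(\tau,\bar\Phi(\tau,x))^{-1}f(t,\bar\Phi(\tau,x)),\qquad\tau(0,x)=0$$
has a $C^1$-small solution on $[0,1]\times\R^d$, and $\varphi^X_t(p)=\Phi(\tau(t,\pi p),p)$. The solution vanishes outside $G$. It is flat, because by (\ref{rho}) the right side is flat uniformly in $\tau$.

It follows that $\varphi^X=e^1\cdots e^m$, where
$$e^i_t(p)=\exp(\tau_i'(t,\pi p)X_i')(p),\qquad
\tau_i'=\tau_i\circ(\bar e^{\,i+1}\cdots\bar e^{\,m})^{-1},$$
and $\bar e^{\,i}$ is the isotopy of $\R^d$ defined in the same way from $Y_i'$. The generator of $e^i$ is $(\partial_t\tau_i'\circ(\bar e^{\,i})^{-1})X_i'$. So we may assume that our path is $hX'$, where $X'$ is one generator and $h$ is a flat function vanishing outside $G$.

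Let $\Psi_\nu$ be the flow box of $Y'$ at $x_\nu$. In this box $hY'$ is horizontal and supported in $Q$. Its flow $f^\nu$ satisfies $\|f^\nu\|_k=O(r_\nu^N)$ for all $k,N$. After another subdivision of time, $\|f^\nu\|_7\le\varepsilon$ for all $\nu$. Proposition \ref{local} writes $f^\nu_1$ as a product of three commutators. The entries come from horizontal isotopies $g^{\nu,i}$ supported in $Q'$, with $\|g^{\nu,i}\|_k=O(r_\nu^N)$ for all $k,N$.

An isotopy $g_t(s,y)=(s+\tau_t(s,y),y)$ supported in $Q'$ lifts to $P$ by
$$\hat g_t(p)=\exp\big(\eta\,\tau_t(\Psi_\nu^{-1}\pi p)X'\big)(p),$$
extended by the identity. Lifting is a homomorphism, and $\hat g$ is the flow of $X'$ times the coefficient $\eta(\partial_t\tau\circ g^{-1})\circ\Psi_\nu^{-1}$. For fixed $i$, the coefficients belonging to the $g^{\nu,i}$ have disjoint supports, and their $C^k$ norms tend to $0$. Their sum over $\nu$ is therefore smooth. We obtain six paths in $\F$ whose time-one maps express that of $hX'$ as a product of three commutators.

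\bigskip\noindent{\it Second step. $\cl$ vanishes on paths in $[\F_1,\F_1]$.}

\smallskip
Take the $Z_i\in\F_1$ of Lemma \ref{calc} (2). Let $\beta$ be a tuple of paths in $\F_1$, and $\gamma$ a tuple of paths in $\F_k$, $k\ge1$. We claim that
\begin{equation}\label{newton}
D(\beta+\gamma)-D(\beta)-\textstyle\sum_i[Z_i,\gamma_i]\ \text{ is a path in }[\F_1,\F_{k+1}].
\end{equation}
Indeed, replacing $\beta$ by $\beta+\gamma$ replaces $q_i\in\I_1$ by $n_iq_i$, with $n_i\in\I_k$. So
$$D(\beta+\gamma)-D(\beta)=\sum_i(n_{i*}-1)q_{i*}[Z_i,J_i\beta_i]+\sum_i(n_iq_i)_*[Z_i,J_i\gamma_i].$$
For paths $U,V$ in $\F_1$ and $n\in\I_k$,
$$(n_*-1)[U,V]=[n_*U-U,n_*V]+[U,n_*V-V]$$
is a path in $[\F_1,\F_{k+1}]$. This deals with the first sum. In the second sum, $[Z_i,J_i\gamma_i]$ and $J_i\gamma_i-\gamma_i$ are paths in $\F_{k+1}$. So Lemma \ref{calc} (3) gives (\ref{newton}).

Let $W$ be a path in $[\F_1,\F_1]$. Start with $\beta^{(1)}=0$. By (\ref{newton}) and Lemma \ref{calc} (2), we can choose successively tuples $\gamma^{(k)}$ of paths in $\F_k$ such that
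$$W-D(\beta^{(k)})=\textstyle\sum_i[Z_i,\gamma_i^{(k)}],\qquad\beta^{(k+1)}=\beta^{(k)}+\gamma^{(k)}.$$
Write the coefficients of $\gamma^{(k)}$ as $\sum_{|\alpha|=k}\rho^\alpha f_\alpha(t,x)$. By Borel's lemma there is a smooth $H(t,x,z)$ with Taylor series $\sum z^\alpha f_\alpha(t,x)$ along $z=0$. Let $\beta$ have the coefficients $H(t,x,\rho(x))$. Then $\beta-\beta^{(k)}$ is a tuple of paths in $\F_k$ for every $k$. By (\ref{newton}), $V=W-D(\beta)$ is a path in every $\F_k$.

We show that $V$ is flat. Write $V=f^{(k)}\cdot X$, where the entries of $f^{(k)}$ are smooth combinations of the $\rho^\alpha$ with $|\alpha|=k$. Then $\Delta_k=f^{(k+1)}-f^{(k)}$ satisfies $\Delta_k\cdot X=0$. Let $\chi$ be a bump function equal to $1$ near $0$, and put $\chi_k=\chi(\rho/\varepsilon_k)$.

The derivatives of order $j\le k$ of $\chi_k\Delta_k$ are $O(r^{k-j})$, uniformly in $\varepsilon_k$, and vanish unless $r=O(\varepsilon_k)$. For small $\varepsilon_k$ they are thus bounded by $2^{-k}r^N$ whenever $j+N<k$. Then $f=f^{(1)}+\sum\chi_k\Delta_k$ is smooth, and $V=f\cdot X$. The identity
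$$f=f^{(k)}+\sum_{l<k}(\chi_l-1)\Delta_l+\sum_{l\ge k}\chi_l\Delta_l,$$
valid for every $k$, shows that $f$ is flat. By (\ref{sum}) and the first step, $\cl(W)=\cl(D(\beta))=0$.

\bigskip\noindent{\it Third step. $\cl$ vanishes on paths in $[\F,\F_1]+S$.}

\smallskip
Here a path in $S$ is a combination of the $\sigma_{x_j}(X_a,X_b)$ with coefficients smooth in $(t,x)$. A path in $[\F,\F_1]+S$ is a sum of paths of the two kinds. It is a path in $\F_1$, and its integral lies in $[\F,\F_1]+S$. By the second step and Lemma \ref{linear}, $\cl$ is additive on $\F_1$, and it suffices to treat constant paths.

We use Meisters' formula \cite{Me}: there are compactly supported distributions $\mu_1,\mu_2$ on $\R$ such that
\begin{equation}\label{meisters}
\delta_0'=(\delta_0-\delta_1)*\mu_1+(\delta_0-\delta_{\sqrt2})*\mu_2.
\end{equation}
Here is a short proof. The numbers $2\pi ik/(1-e^{-2\pi i\sqrt2k})$, $k\in\Z\setminus\{0\}$, grow polynomially. So they are the Fourier coefficients of the periodization of some compactly supported $\mu_2$. Then $\nu=\delta_0'-(\delta_0-\delta_{\sqrt2})*\mu_2$ has periodization zero, and $\mu_1=\sum_{j\ge0}\delta_j*\nu$ has compact support.

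Let $U\in\F$ and $V\in\F_1$. For a compactly supported distribution $\mu$, let $V_\mu\in\F_1$ be its pairing with the family $\tau\mapsto(\exp\tau U)_*V$. Then $V_{\delta_0'}=[U,V]$ and $V_{\delta_\alpha*\mu}=(\exp\alpha U)_*V_\mu$. The exponentials of $V_\mu$ and $V_{\delta_\alpha*\mu}$ are conjugate in $\D(\F)$. So (\ref{meisters}) and additivity give $\cl([U,V])=0$.

By polarization, $S$ is additively generated by the elements $[U,fU]=\frac12\sigma_f(U,U)$, which lie in $\F_1$. Consider more generally $U,V\in\F$ with $[U,V]\in\F_1$. By (\ref{D}), the isotopy $[\exp tV,\exp U]$ has generator
$$(\exp tV)_*\int_0^1(\exp\tau U)_*[U,V]\,d\tau.$$
This is the sum of $[U,V]$ and a path in $[\F,\F_1]$, and its class is zero. Hence $\cl([U,V])=0$.

\bigskip\noindent{\it Fourth step. $\cl$ vanishes on paths in $[\F,\F]$.}

\smallskip
We write $\equiv$ for congruence modulo paths in $[\F,\F_1]+S$. By (\ref{sigma}), $[fU,V]\equiv[U,fV]$. So a path $W$ in $[\F,\F]$ satisfies
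$$W\equiv\textstyle\sum_{j=1}^m[X_j,v_j\cdot X]$$
for some $\R^m$-valued functions $v_j(t,x)$. After subdivision these are as small as we wish.

Modulo $\F_1$, push-forward is pointwise linear algebra. For $v\in\R^m$, let $\ad_x(v)$ be the matrix $(\sum_iv_ic_{ij}^k(x))_{k,j}$. For a path $X_t=v\cdot X$, solve $\partial_tB=-\ad_x(v)B$ with $B_0=1$. If $V_t=(B_tw)\cdot X$, then $\partial_tV_t+[X_t,V_t]$ is a family in $\F_1$. Integrating shows that
$$(\varphi^X_t)_*(w\cdot X)-(B_tw)\cdot X$$
is a family in $\F_1$ for every family $w$. We say that $\varphi^X$ has matrix $B$. Products and inverses have the product and inverse matrices.

In (\ref{D}) take $Z_i=\varepsilon X_i$, $1\le i\le m$, and identify the unknown paths $\beta_i$ with their coefficient vectors. Modulo $\F_1$, the operator $J_i$ acts by
$$\bar J_i=\int_0^1\exp(-\tau\varepsilon\ad_x(e_i))\,d\tau,$$
where $e_i$ is the $i$-th basis vector. We fix $\varepsilon>0$ so small that $\bar J_i$ is invertible, uniformly in $x$. The isotopy $b_i^{-1}$ has matrix $B_i$, where
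\begin{equation}\label{ode}
\partial_tB_i=\ad_x(\beta_i)B_i,\qquad B_i|_{t=0}=1.
\end{equation}
So $q_i$ has a matrix $Q_i$ which is a fixed smooth function of $x,B_1,\dots,B_m$. It equals $1$ when all $B_j=1$. Now
$$D(\beta)=\sum_i[q_{i*}Z_i,\,q_{i*}J_i\beta_i]\equiv
\sum_j\Big[X_j,\ \varepsilon\sum_i(Q_i)_{ji}\,(Q_i\bar J_i\beta_i)\cdot X\Big].$$

Consider the linear system
$$\varepsilon\textstyle\sum_i(Q_i)_{ji}\,Q_i\bar J_i\beta_i=v_j\qquad(1\le j\le m).$$
When all $B_i=1$ it reads $\varepsilon\bar J_j\beta_j=v_j$. So for $B=(B_i)$ near $1$ it has a unique solution $\beta=L(x,B)v$, with $L$ smooth and uniformly bounded. Substituting this in (\ref{ode}) gives an ordinary differential equation for $B$, depending smoothly on $x$. As $v$ is small, it has a solution on $[0,1]$.

The resulting paths $\beta_i$ satisfy $W\equiv D(\beta)$. By Lemma \ref{calc} (3), push-forward preserves paths in $[\F,\F_1]+S$. Hence (\ref{sum}) and the third step give $\cl(W)=0$.

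\bigskip\noindent{\bf Proof of Theorem \ref{main} (2).}\quad
Let $\F$ be any Lie algebra of finite type. Finitely many paths always lie in a finitely generated subalgebra. So the fourth step and Lemma \ref{linear} give a homomorphism $\cl:H_1(\F)\to H_1(\D(\F))$ such that $\cl(\Flux\varphi)$ is the class of $\varphi_1$. It is onto and vanishes on $\Pi$.

Conversely, suppose that $\exp V$ is a product of commutators. Dividing the isotopy $\exp tV$ by the corresponding product of commutators of isotopies gives a loop with flux $V$. Thus the kernel is $\Pi$. \qed

\noindent{\bf Proof of Theorem \ref{main} (1).}\quad
Constant paths show that $\Flux$ is onto. Suppose that $\int_0^1X_t\,dt=\sum[U_a,V_a]$. Choose generators $X_i$ of a finitely generated subalgebra containing the path $X$ and all $U_a,V_a$. Choose $\lambda\in C_c^\infty(\R)$ with $\lambda(u)=u$ on $[0,1]$.

The fields $\lambda(u)X_i$ on $P\times\R$ generate a Lie algebra $\F^\sharp$ of finite type over $\pi\times{\rm id}$. The path $\lambda^2X_t$ has integral $\sum[\lambda U_a,\lambda V_a]$. By (2), its time-one map is a product of commutators in $\D(\F^\sharp)$. By (\ref{var}), each element of $\D(\F^\sharp)$, restricted to $0\le u\le1$, is an element of $\I(\F)$ with time parameter $u$.

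Hence the isotopy $t\mapsto\varphi_1^{t^2X}$ is a product of commutators in $\I(\F)$. It is homotopic to $\varphi^X$. Indeed, in the square of maps $(t,\mu)\mapsto\varphi_t^{\mu X}$, deform the curve $(t,1)$ linearly to $(t,t^2)$ and then to $(1,t^2)$. \qed

\section{Application to singular foliations and Lie groupoids}

A singular foliation in the sense of \cite{AS} is a locally finitely generated submodule $\F$ of the compactly supported vector fields on $M$ which is closed under the bracket. Take for $\pi$ a proper embedding of $M$. For $\chi\in C_c^\infty(M)$, the module $\chi\F$ is finitely generated, by a partition of unity, and is a Lie subalgebra. So $\F$ is of finite type. Its fixed points are the point leaves.

\begin{theo}
For every singular foliation $\F$ we have
$$H_1(\tilde\D(\F))\cong\F/[\F,\F],\qquad H_1(\D(\F))\cong(\F/[\F,\F])/\Pi.$$
Suppose that there are finitely many point leaves, and that at each of them the germs $U(f)$ generate an ideal of finite codimension. Let $\mathfrak m$ be the ideal of functions vanishing at these points. Then for large $N$, $H_1(\tilde\D(\F))$ is the abelianization of the finite dimensional Lie algebra $\F/\mathfrak m^N\F$.
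\end{theo}

\pf The first assertion is Theorem \ref{main}. At each point leaf, the ideal generated by the squares $U(f)^2$ contains a power of the maximal ideal. So (\ref{square}) and Corollary \ref{nofix} give $\mathfrak m^N\F\subset[\F,\F]$ for large $N$. \qed

Next let ${\cal G}$ be a Hausdorff Lie groupoid over $M$, with Lie algebroid $A$. Take $P={\cal G}$, and let $\pi$ be the target map followed by a proper embedding of $M$. Let $\F$ consist of the right invariant fields defined by the compactly supported sections $\Gamma_c(A)$.

Conditions $(a)$ and $(b)$ hold as above. Condition $(c)$ holds because the flow of a right invariant field exists as long as that of its anchor. The flows are left translations by bisections. Thus $\D(\F)$ is the group ${\rm Bis}_c({\cal G})_0$ of bisections joined to the unit by a smooth compactly supported path, and we obtain the following.

\begin{theo}
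$H_1({\rm Bis}_c({\cal G})_0)\cong H_1(\Gamma_c(A))/\Pi$. In particular, ${\rm Bis}_c({\cal G})_0$ is perfect if all orbits of ${\cal G}$ have positive dimension.
\end{theo}

\section{Application to the orbits of a vector field}

Let $X$ be a vector field with isolated zeros on an $n$-manifold $M$, $n\ge1$, and put $\F=C_c^\infty(M)X$. The elements of $\D(\F)$ slide points along the orbits of $X$. The local algebra of a zero $p$ is
$${\cal Q}_p=C^\infty_p(M)/(X^1,\dots,X^n),$$
the quotient of the ring of germs at $p$ by the components of $X$.

\begin{theo}
$H_1(\tilde\D(\F))\cong\bigoplus_p{\cal Q}_p$. If $X$ has no nonconstant periodic orbit, then also $H_1(\D(\F))\cong\bigoplus_p{\cal Q}_p$.
\end{theo}

\pf The map $h\mapsto hX$ is injective. Let $I_X\subset C_c^\infty(M)$ be the ideal spanned by the functions $hX(f)$. We have $[fX,gX]=(fX(g)-gX(f))X$, and (\ref{sigma}) gives $I_XX\subset[\F,\F]$. So $[\F,\F]=I_XX$, and a partition of unity gives $C_c^\infty(M)/I_X\cong\bigoplus{\cal Q}_p$.

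The flow of a path $h_tX$ is $\varphi_t(x)=\exp(\tau_t(x)X)(x)$, where $\tau_t=\int_0^th_s\circ\varphi_s\,ds$. Suppose that $\varphi_1={\rm id}$ and that there is no nonconstant periodic orbit. Then $\tau_1$ vanishes off the zeros, hence everywhere. By (\ref{rho}), the function
$$h_s\circ\varphi_s-h_s=\int_0^s(h_uX(h_s))\circ\varphi_u\,du$$
is a combination of generators of $I_X$ with coefficients smooth in $(s,x)$. Hence $\int_0^1h_s\,ds\in I_X$, and $\Pi=0$. \qed

\begin{cor}
If $X$ is the gradient of a function $f$ with isolated critical points, then $H_1(\D(\F))$ is the direct sum of the Jacobian algebras of $f$ at these points. Its dimension over $\R$ is the sum of their Milnor numbers.
\end{cor}

For $X=x^k\partial_x$ on $\R$, $k\ge1$, the theorem gives $\R^k$; compare \cite{F}.

\section{Application to representations of finite groups}

Let $V$ be a representation of a finite group $G$, and let $\D_G(V)$ be the group of time-one maps of compactly supported equivariant isotopies. Let $\pi:V\to\R^d$ be given by generators of the invariant polynomials; it is proper. Let $\F$ consist of the compactly supported equivariant vector fields.

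Smooth invariant functions are smooth functions of $\pi$ (\cite{Sc1}). Over them, the smooth equivariant fields are generated by finitely many polynomial ones (see \cite{Sc2}). Applying these facts to $V$ and to $V\times\R$ shows that $\F$ is of finite type and that $\D(\F)=\D_G(V)$.

Schwarz \cite{Sc3} proved that $H_1(\F)=0$ if $V^G\ne0$. If $V^G=0$, he proved that the linear part at $0$ induces $H_1(\F)\cong H_1({\rm End}_G(V))$. Theorem \ref{main} therefore gives the following.

\begin{cor}
If $V^G\neq0$, then $\D_G(V)$ is perfect. If $V^G=0$, then $H_1(\D_G(V))\cong H_1({\rm End}_G(V))/\Pi$.
\end{cor}

The first assertion is \cite[Theorem 2.1 (1)]{AF}. In the second, $\Pi$ comes from those loops in ${\rm Aut}_G(V)_0$ which are the derivatives at $0$ of compactly supported loops. The formula $H_1({\rm Aut}_G(V)_0)$ of \cite[Theorem 2.1 (2)]{AF} divides by all loops, and the two can differ.

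\begin{ex}
Let $\Z_n$, $n\ge3$, act on $V=\C$ by rotations. Then $H_1(\D_{\Z_n}(V))\cong\C$, and the derivative at $0$ induces the non-injective map $\exp:\C\to\C^*$.
\end{ex}

\pf Here ${\rm End}_G(V)=\C$, and $\Flux\varphi$ is the logarithm of $d\varphi_1(0)$ obtained by continuation along $d\varphi_t(0)$. Let $\varphi$ be a loop. Moving $x$ from $0$ out of the support contracts the loop $d\varphi_t(x)$ in $GL^+(2,\R)$. The inclusion $\C^*\to GL^+(2,\R)$ is a homotopy equivalence, so $\Flux\varphi=0$. Thus $\Pi=0$. \qed

A twist which rotates a neighborhood of $0$ through the angle $2\pi$ represents a nonzero element of the kernel.

\begin{thebibliography}{HRT}
\bibitem[AF]{AF} K. Abe and K. Fukui, The first homology of the group of equivariant diffeomorphisms and its applications, arXiv:math/0703320.
\bibitem[AF1]{AF1} K. Abe and K. Fukui, On the structure of the group of equivariant diffeomorphisms of $G$-manifolds with codimension one orbit, Topology 40 (2001).
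\bibitem[AS]{AS} I. Androulidakis and G. Skandalis, The holonomy groupoid of a singular foliation, J. Reine Angew. Math. 626 (2009).
\bibitem[Av]{Av} A. Avila, Distortion elements in ${\rm Diff}^\infty(\R/\Z)$, arXiv:0808.2334.
\bibitem[B]{B} A. Banyaga, On the structure of the group of equivariant diffeomorphisms, Topology 16 (1977).
\bibitem[EM]{EM} H. Eynard-Bontemps and E. Militon, Almost reducibility, distortion and local perfection for diffeomorphisms of one-manifolds, arXiv:2507.13770.
\bibitem[F]{F} K. Fukui, Homologies of the group ${\rm Diff}^\infty(\R^n,0)$ and its subgroups, J. Math. Kyoto Univ. 20 (1980).
\bibitem[HRT]{HRT} S. Haller, T. Rybicki and J. Teichmann, Smooth perfectness for the group of diffeomorphisms, arXiv:math/0409605.
\bibitem[H1]{H1} L. H\"ormander, The boundary problems of physical geodesy, Arch. Rational Mech. Anal. 62 (1976).
\bibitem[H2]{H2} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, Springer, 1983.
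\bibitem[M1]{M1} J. Mather, The vanishing of the homology of certain groups of homeomorphisms, Topology 10 (1971).
\bibitem[M2]{M2} J. Mather, Commutators of diffeomorphisms, Comment. Math. Helv. 49 (1974).
\bibitem[Me]{Me} G. H. Meisters, Translation-invariant linear forms and a formula for the Dirac measure, J. Funct. Anal. 8 (1971).
\bibitem[R1]{R1} T. Rybicki, The identity component of the leaf preserving diffeomorphism group is perfect, Monatsh. Math. 120 (1995).
\bibitem[R2]{R2} T. Rybicki, Correspondence between diffeomorphism groups and singular foliations, arXiv:1103.3623.
\bibitem[Sc1]{Sc1} G. W. Schwarz, Smooth functions invariant under the action of a compact Lie group, Topology 14 (1975).
\bibitem[Sc2]{Sc2} G. W. Schwarz, Lifting smooth homotopies of orbit spaces, Publ. Math. IH\'ES 51 (1980).
\bibitem[Sc3]{Sc3} G. W. Schwarz, Homology of equivariant vector fields, arXiv:math/0609081.
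\bibitem[Se]{Se} F. Sergeraert, Feuilletages et diff\'eomorphismes infiniment tangents \`a l'identit\'e, Invent. Math. 39 (1977).
\bibitem[St]{St} P. Stefan, Accessible sets, orbits, and foliations with singularities, Proc. London Math. Soc. 29 (1974).
\bibitem[Th]{Th} W. Thurston, Foliations and groups of diffeomorphisms, Bull. Amer. Math. Soc. 80 (1974).
\bibitem[Ts]{Ts} T. Tsuboi, On the group of foliation preserving diffeomorphisms, in Foliations 2005, World Scientific, 2006.
\end{thebibliography}

\end{document}
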